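\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Ws}{\mathcal{W}_{\mathrm{s}}}
\newcommand{\lp}{\lambda_{\mathrm{passed}}}

\title[Scenery Reconstruction with Adversarial Errors]
{A Short Proof of Scenery Reconstruction with Adversarial Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simple random walk moves on a colored copy of $\mathbb{Z}$, and for $N$
steps we write down each step and each color seen. An adversary then alters a
small proportion $\delta$ of this record. Lakrec proved that for most walks
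one can still recover the colors of $N^{\theta}$ sites, for any
$\theta<\frac12$, up to a list of candidates whose logarithmic size is an
arbitrarily small fraction of the number of sites recovered.

We give a short proof of this theorem. The record is sampled along a
translate of one explicit set of times, and the translate is found by
averaging. The only estimate on the walk is that $d$ steps lead to a given
site with probability at most $d^{-1/2}$. The same proof recovers $c\sqrt{N}$
sites, with an error rate $\delta$ that does not depend on $\theta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a set of colors and let $\sigma\in C^{\mathbb{Z}}$ be a coloring of
the integers, called the scenery. A walker starts at the origin, takes $N$
independent uniform steps $\pm1$, and reports at each time the color underfoot
and the step about to be taken. This record determines the scenery at all the
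sites where a color was reported, and there are typically about $\sqrt{N}$ of
them.

Now let an adversary, who knows both the walk and the scenery, alter fewer
than $\delta N$ entries. Many short stretches of the record remain intact, and
each shows a piece of the scenery. But every altered step displaces all the
later positions, so we no longer know where these pieces belong. We therefore
look for a short list of guesses, one of which selects many intact stretches
and puts each in its correct place. The next three definitions, which are
those of \cite{Lak19}, make this precise.

\begin{defn}
For $\omega\in\{\pm1\}^{N}$ and $0\le t\le N$, the \textbf{position} at time
$t$ is $X^{\omega}_{t}:=\sum_{r=0}^{t-1}\omega(r)$. The \textbf{record} of
$\omega$ on $\sigma$ is
\[
x=\bigl((\omega(t),\sigma(X^{\omega}_{t}))\bigr)_{t=0}^{N-1}
\in(\{\pm1\}\times C)^{N}.
\]
For a positive integer $L$ and $0\le t<N$, put
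\[
\nxt(\omega,L,t):=\min\bigl(\{r: t<r\le N,\ |X^{\omega}_{r}-X^{\omega}_{t}|=L\}
\cup\{N\}\bigr).
\]
\end{defn}

Probabilities always refer to the uniform measure on $\{\pm1\}^{N}$. The
integer $L$, denoted $L_{1}$ in \cite{Lak19}, is the scale of a single piece
of scenery. Here, as there, it is a large constant independent of $N$.

\begin{defn}
A \textbf{test over length $N$} is a finite sequence
$\lambda=((t_{i},\Delta_{i}))_{i}$ of pairs of integers with $0\le t_{i}<N$
and $|\Delta_{i}|<N$.
\end{defn}

\begin{defn}
Let $x'\in(\{\pm1\}\times C)^{N}$ have steps $\omega'(t):=x'(t)_{1}$ and
colors $x'(t)_{2}$. Given a test $\lambda$, write
$I_{i}:=\{t_{i},\dots,\nxt(\omega',L,t_{i})\}$. Then \textbf{$x'$ passes
$\lambda$ relative to $\sigma$} if
\[
\sigma(X^{\omega'}_{t}+\Delta_{i})=x'(t)_{2}
\qquad\text{for all $i$ and all $t\in I_{i}$.}
\]
The \textbf{size of the reconstructed scenery} is
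\[
|\lambda(\omega')|:=\Bigl|\bigcup_{i}
\{X^{\omega'}_{t}+\Delta_{i}:t\in I_{i}\}\Bigr|.
\]
\end{defn}

We can now state the result.

\begin{thm}[Main Theorem]
\label{thm:main}
Let $p,\epsilon>0$ and $\theta<\frac12$. Take any integer $L$ so large that
\begin{equation}
\label{eq:L}
L\ge\frac{200}{p}\qquad\text{and}\qquad 2\ln(100L^{4})\le\epsilon L,
\end{equation}
and put $\delta:=1/(32L^{4})$. There is an $N_{0}$ such that for each
$N>N_{0}$ one can find a set $\Ws\subset\{\pm1\}^{N}$ with $\Pr(\Ws)>1-p$, and
a set $\Lambda$ of tests over length $N$, with the following property.

Let $x$ be the record of any $\omega\in\Ws$ on any
$\sigma\in C^{\mathbb{Z}}$. Let $x'\in(\{\pm1\}\times C)^{N}$ differ from $x$
at fewer than $\delta N$ times, and let $\omega'$ be its sequence of steps.
Then for some $\lp\in\Lambda$:
\begin{enumerate}
\item $x'$ passes $\lp$ relative to $\sigma$,
\item $|\lp(\omega')|\ge\sqrt{N}/(24L)\ge N^{\theta}$,
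\item $\ln|\Lambda|<\epsilon\,|\lp(\omega')|$.
\end{enumerate}
\end{thm}

In words, one guess on the list is correct, it reveals many sites, and naming
it costs less than $\epsilon$ per site revealed. This contains the Main
Theorem of \cite{Lak19} (Theorem 1.8 there), and adds two things to it. The
lower bound $N^{\theta}$ becomes a constant times $\sqrt{N}$, which is the
order of the number of visited sites. Also, $L$ and $\delta$ do not depend on
$\theta$.

\subsection{Background}

The classical scenery reconstruction problem asks for $\sigma$ when only the
colors are reported and the steps are hidden; see Benjamini and Kesten
\cite{BK96}, Matzinger \cite{Mat05}, and the survey \cite{dHS06}. Matzinger and
Rolles \cite{MR03} treated records with random errors.

Worst-case errors come from ergodic theory. They are implicit in Kalikow's
proof that the $T,T^{-1}$ system is not Bernoulli \cite{Kal82}. Kalikow
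descends through a hierarchy of scales, and finds at each one two time
intervals that have few errors and see disjoint parts of the scenery. Austin
\cite{Aus14} developed this method to show that the entropy of the scenery is
an isomorphism invariant of the system. He finds, for a typical trajectory,
many Cantor-like sets of times on which the walk is injective. His estimates
are also at the scale $\sqrt{N}$, though they are not phrased in terms of
tests.

Lakrec \cite{Lak19} formulated the problem above and solved it by a version of
Kalikow's descent with many branches at each scale. That proof controls the
durations and the local times of a hierarchy of embedded walks, and then
selects time intervals by induction, according to the walk and the errors.

We use no result from these papers, but we do use their ideas. Reading the
record on a Cantor-like set of times where the walk does not repeat itself
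goes back to Kalikow and Austin. Guessing the displacement of each piece, and
paying for a large displacement only rarely, is how the tests of \cite{Lak19}
are counted. Our bound on repetitions is a discrete form of the energy method
used in McKean's theorem on Brownian images of a fixed set; see \cite{McK55}
and \cite[Chapter 4]{MP10}. The simplification here is that \emph{the set of
times can be fixed in advance, up to translation}. One average over
translations then replaces the induction and all the estimates that support
it.

\subsection{Overview of the Proof}

We try to read $m$ pieces of scenery, starting at times $t_{0}<t_{1}<\cdots$.
Two requirements compete.
\begin{enumerate}
\item The pieces should be disjoint. The pieces at $t_{i}<t_{j}$ meet with
probability $O(L(t_{j}-t_{i})^{-1/2})$, so we want
$\sum_{j>i}(t_{j}-t_{i})^{-1/2}$ to be much smaller than $1/L$.
\item The displacements should be cheap to guess. Between $t_{i-1}$ and
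$t_{i}$ the displacement changes by at most $2(t_{i}-t_{i-1})$, so we want the
average of $\ln(t_{i}-t_{i-1})$ to be much smaller than $L$.
\end{enumerate}
Equal gaps cannot meet both requirements as $m\to\infty$. Gaps that follow the
heights of the marks on a ruler can, and this is Lemma \ref{lem:ruler}. Both
requirements are invariant under translation, and a typical translate has few
pieces that contain an error.

Section \ref{sec:walks} uses the first requirement to construct $\Ws$. Section
\ref{sec:tests} uses the second to count $\Lambda$, and then chooses the
translate.

\section{Construction of the Set \texorpdfstring{$\Ws$}{Ws}}
\label{sec:walks}

\subsection{The sampling times}

\begin{defn}
\label{def:ruler}
Let $K$ be a power of $2$ and let $m:=K^{2}$. For $1\le i\le m$ put
\[
g_{i}:=\gcd(i,K)^{3},\qquad s_{i}:=g_{1}+\cdots+g_{i},
\]
and put $s_{0}:=0$.
\end{defn}

For example, when $K=4$ the gaps $g_{i}$ are $1,8,1,64$, repeated four times.

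\begin{lem}
\label{lem:ruler}
These numbers satisfy:
\begin{enumerate}
\item $s_{m}\le2m^{2}$,
\item $g_{1}\cdots g_{m}\le8^{m}$,
\item $\sum_{j=i+1}^{m}(s_{j}-s_{i})^{-1/2}\le15$ for each $0\le i<m$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout, $q$ denotes one of $1,2,4,\dots,K$. Exactly $m/q$ of the indices
$1,\dots,m$ are multiples of $q$. Hence
$s_{m}\le\sum_{q}(m/q)q^{3}\le2mK^{2}$, which is (1). Since
$\log_{2}\gcd(i,K)$ is the number of $q\ge2$ that divide $i$, we also have
$\sum_{i}\log_{2}g_{i}=3\sum_{q\ge2}m/q\le3m$, which is (2).

For (3), write $d=j-i$ and take the largest $q\le\min(d,K)$, so that
$q\ge\frac12\min(d,K)$. At least $\lfloor d/q\rfloor\ge d/(2q)$ of the indices
$i+1,\dots,j$ are multiples of $q$, and the gap at each of these is at least
$q^{3}$. Therefore
\[
s_{j}-s_{i}\ge\frac{dq^{2}}{2}\ge\frac{d\min(d,K)^{2}}{8}.
\]
It follows that the sum in (3) is at most
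\[
\sqrt{8}\sum_{d=1}^{m}\Bigl(d^{-3/2}+\frac{d^{-1/2}}{K}\Bigr)
\le\sqrt{8}\Bigl(3+\frac{2\sqrt{m}}{K}\Bigr)=5\sqrt{8}<15.\qedhere
\]
\end{proof}

From now on fix $L$, put $M:=L^{4}$, and assume $N\ge8M$. Let $K$ be the
largest power of $2$ with $8MK^{4}\le N$, and take $m,g_{i},s_{i}$ from
Definition \ref{def:ruler}. Maximality gives $N<128Mm^{2}$, so
\begin{equation}
\label{eq:m}
m>\frac{\sqrt{N}}{12L^{2}}.
\end{equation}
Let $U$ be the set of integers in $[0,N/4)$, so that $N/4\le|U|\le N/2$. The
\textbf{sampling times} are
\[
t_{u,i}:=u+Ms_{i}\qquad(u\in U,\ 0\le i\le m).
\]
Lemma \ref{lem:ruler}(1) gives $Ms_{m}\le N/4$, and hence
\begin{equation}
\label{eq:fit}
t_{u,i}+M\le t_{u,i+1}<N/2\qquad(u\in U,\ 0\le i<m).
\end{equation}

\subsection{Probability of having too many bad pairs}

By a \textbf{pair} we now mean an element $(u,i)$ of
$U\times\{0,\dots,m-1\}$.

\begin{defn}
\label{def:good}
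A pair $(u,i)$ is \textbf{good} for $\omega$ if
\[
|X^{\omega}_{t}-X^{\omega}_{t_{u,i}}|>2L
\qquad\text{for all }t\in\{t_{u,i}+M\}\cup\{t_{u,j}:i<j\le m\},
\]
and \textbf{bad} otherwise. We let $\Ws$ be the set of
$\omega\in\{\pm1\}^{N}$ for which at most a quarter of the pairs are bad.
\end{defn}

\begin{prop}
\label{prop:prob}
$\Pr(\Ws)\ge1-192/L$.
\end{prop}

\begin{proof}
Let $d\ge1$ and $n=\lceil d/2\rceil$. A sum of $d$ independent uniform signs
takes any given value with probability at most
\[
2^{-d}\binom{d}{\lfloor d/2\rfloor}=\prod_{r=1}^{n}\frac{2r-1}{2r}
\le\Bigl(\prod_{r=1}^{n}\frac{2r-1}{2r+1}\Bigr)^{1/2}
=\frac{1}{\sqrt{2n+1}}\le\frac{1}{\sqrt{d}}.
\]
By parity, it can take at most $2L+1\le3L$ values in $[-2L,2L]$. So
\[
\Pr\bigl(|X^{\omega}_{t+d}-X^{\omega}_{t}|\le2L\bigr)\le\frac{3L}{\sqrt{d}}
\qquad(0\le t<t+d\le N).
\]
By the union bound and Lemma \ref{lem:ruler}(3), a given pair $(u,i)$ is bad
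with probability at most
\[
\frac{3L}{\sqrt{M}}\Bigl(1+\sum_{j=i+1}^{m}(s_{j}-s_{i})^{-1/2}\Bigr)
\le\frac{48}{L}.
\]
The expected proportion of bad pairs is thus at most $48/L$, and Markov's
inequality finishes the proof.
\end{proof}

\section{The Set of Tests \texorpdfstring{$\Lambda$}{Lambda}}
\label{sec:tests}

The rest of the argument is deterministic.

\subsection{Definition and size of \texorpdfstring{$\Lambda$}{Lambda}}

\begin{defn}
\label{def:Lambda}
The set $\Lambda$ consists of all sequences $((t_{u,i},\Delta_{i}))_{i\in G}$,
listed in increasing order of $i$, that arise from a choice of:
\begin{enumerate}
\item a translation $u\in U$,
\item a nonempty set $G\subset\{0,\dots,m-1\}$,
\item integers $\Delta_{0},\dots,\Delta_{m-1}\in(-N,N)$ such that
$|\Delta_{i}-\Delta_{i-1}|\le2Mg_{i}$ for $1\le i<m$.
\end{enumerate}
\end{defn}

By \eqref{eq:fit}, each of these is a test over length $N$. Note that
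$\Lambda$ depends only on $L$ and $N$.

\begin{prop}
\label{prop:count}
$|\Lambda|\le N^{2}(80M)^{m}$.
\end{prop}

\begin{proof}
There are at most $N/2$ choices of $u$, at most $2^{m}$ of $G$, and at most
$2N$ of $\Delta_{0}$. Given $\Delta_{i-1}$, there are at most
$4Mg_{i}+1\le5Mg_{i}$ choices of $\Delta_{i}$. By Lemma \ref{lem:ruler}(2),
the product of these numbers is at most $N^{2}\,2^{m}(5M)^{m}8^{m}$.
\end{proof}

\subsection{Existence of a passed test}

\begin{prop}
\label{prop:pass}
Let $x$ be the record of $\omega\in\Ws$ on $\sigma$. Suppose that $x'$, with
steps $\omega'$, differs from $x$ at fewer than $N/(32M)$ times. Then there is
a $\lambda\in\Lambda$ such that $x'$ passes $\lambda$ relative to $\sigma$ and
$|\lambda(\omega')|>Lm/2$.
\end{prop}

\begin{proof}
Let $E$ be the set of times at which $x$ and $x'$ differ. Call a pair $(u,i)$
\textbf{corrupted} if the interval $[t_{u,i},t_{u,i}+M]$ meets $E$. For a fixed
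$i$, each element of $E$ corrupts $(u,i)$ for at most $M+1\le2M$ values of $u$.
The number of corrupted pairs is therefore at most
\[
2M|E|\,m<\frac{Nm}{16}\le\frac{|U|\,m}{4}.
\]
At most a quarter of the pairs are bad, so more than half are both good and
uncorrupted. Hence we can fix a $u\in U$ for which the set
\[
G:=\{i:(u,i)\text{ is good and not corrupted}\}
\]
has more than $m/2$ elements. For $0\le i<m$, write $t_{i}:=t_{u,i}$ and let
\[
\Delta_{i}:=X^{\omega}_{t_{i}}-X^{\omega'}_{t_{i}}.
\]
The difference $X^{\omega}_{t}-X^{\omega'}_{t}$ starts at $0$ and changes by at
most $2$ per step. So $|\Delta_{i}|\le2t_{i}<N$ by \eqref{eq:fit}, and
$|\Delta_{i}-\Delta_{i-1}|\le2(t_{i}-t_{i-1})=2Mg_{i}$. Thus
$\lambda:=((t_{i},\Delta_{i}))_{i\in G}$ belongs to $\Lambda$.

Let $i\in G$. The records $x$ and $x'$ agree on $[t_{i},t_{i}+M]$, so
\begin{equation}
\label{eq:agree}
X^{\omega'}_{t}+\Delta_{i}=X^{\omega}_{t}
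\quad\text{and}\quad
x'(t)_{2}=\sigma(X^{\omega}_{t})
\qquad(t_{i}\le t\le t_{i}+M).
\end{equation}
Since $(u,i)$ is good, $\omega$ travels a distance greater than $2L$ between
times $t_{i}$ and $t_{i}+M$, and by \eqref{eq:agree} so does $\omega'$.
Consequently $\nxt(\omega',L,t_{i})\le t_{i}+M<N$, and \eqref{eq:agree} holds
on all of $I_{i}=\{t_{i},\dots,\nxt(\omega',L,t_{i})\}$. This shows that $x'$
passes $\lambda$ relative to $\sigma$.

Finally, for $i\in G$ consider the set
\[
J_{i}:=\{X^{\omega'}_{t}+\Delta_{i}:t\in I_{i}\}.
\]
It is the range of a nearest-neighbor path started at $X^{\omega}_{t_{i}}$ and
stopped on first reaching distance $L$ from there. So it has at least $L+1$
elements, all within distance $L$ of $X^{\omega}_{t_{i}}$. If $i<j$ are in
$G$, then $|X^{\omega}_{t_{j}}-X^{\omega}_{t_{i}}|>2L$ because $(u,i)$ is good,
so $J_{i}$ and $J_{j}$ are disjoint. Therefore
$|\lambda(\omega')|\ge(L+1)|G|>Lm/2$.
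\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $L$ satisfy \eqref{eq:L}, and note that $\delta=1/(32M)$. By \eqref{eq:m}
and since $\theta<\frac12$, we can choose $N_{0}\ge8M$ so that every $N>N_{0}$
satisfies
\[
N^{2}\le(5/4)^{m}\qquad\text{and}\qquad N^{\theta}\le\frac{\sqrt{N}}{24L}.
\]
For such $N$, take $\Ws$ and $\Lambda$ from Definitions \ref{def:good} and
\ref{def:Lambda}. Proposition \ref{prop:prob} and \eqref{eq:L} give
$\Pr(\Ws)>1-p$.

Given $x$ and $x'$ as in the theorem, let $\lp$ be the test from Proposition
\ref{prop:pass}. Then conclusion (1) holds. Conclusion (2) follows from
\eqref{eq:m}:
\[
|\lp(\omega')|>\frac{Lm}{2}>\frac{\sqrt{N}}{24L}\ge N^{\theta}.
\]
Proposition \ref{prop:count} gives $|\Lambda|\le(100M)^{m}$, so by
\eqref{eq:L},
\[
\ln|\Lambda|\le m\ln(100L^{4})\le\frac{\epsilon Lm}{2}
<\epsilon\,|\lp(\omega')|.
\]
This is conclusion (3). \qed

\begin{thebibliography}{McK55}

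\bibitem[Aus14]{Aus14}
T. Austin, \emph{Scenery entropy as an invariant of RWRS processes},
arXiv:1405.1468 (2014).

\bibitem[BK96]{BK96}
I. Benjamini and H. Kesten, \emph{Distinguishing sceneries by observing the
scenery along a random walk path}, J. Anal. Math. \textbf{69} (1996), 97--135.

\bibitem[dHS06]{dHS06}
F. den Hollander and J. E. Steif, \emph{Random walk in random scenery: a
survey of some recent results}, Dynamics \& Stochastics, IMS Lecture Notes
Monogr. Ser. \textbf{48} (2006), 53--65.

\bibitem[Kal82]{Kal82}
S. A. Kalikow, \emph{$T,T^{-1}$ transformation is not loosely Bernoulli},
Ann. of Math. (2) \textbf{115} (1982), 393--409.

\bibitem[Lak19]{Lak19}
T. Lakrec, \emph{Scenery reconstruction for random walk on random scenery
systems}, arXiv:1909.07470 (2019).

\bibitem[Mat05]{Mat05}
H. Matzinger, \emph{Reconstructing a two-color scenery by observing it along a
simple random walk path}, Ann. Appl. Probab. \textbf{15} (2005), no.~1B.

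\bibitem[MR03]{MR03}
H. Matzinger and S. W. W. Rolles, \emph{Reconstructing a random scenery
observed with random errors along a random walk path}, Probab. Theory Related
Fields \textbf{125} (2003), 539--577.

\bibitem[McK55]{McK55}
H. P. McKean, Jr., \emph{Hausdorff--Besicovitch dimension of Brownian motion
paths}, Duke Math. J. \textbf{22} (1955), 229--234.

\bibitem[MP10]{MP10}
P. M\"orters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press,
2010.

\end{thebibliography}

\end{document}
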